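# Sharp noise thresholds for broadcasting on directed acyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit is sent through a directed acyclic graph (DAG) of in-degree $k$. The edges are binary symmetric channels with crossover probability $\delta$, and the vertices apply arbitrary Boolean functions. We prove two sharp converses. First, we settle the conjecture of Makur, Mossel and Polyanskiy on optimal processing functions for random DAGs. It holds for every odd $k$ and for $k=2$, including at the critical noise, and it fails for every even $k\ge4$. Second, over all DAGs, the critical value of $k(1-2\delta)^2$ tends to $\pi/2$ as $k\to\infty$. The best previous lower bound on this value was $1$, due to Evans and Schulman. The first converse uses the "bottleneck status" method that Wang, Yang, Dong and Zhang used for line networks.

## 1. Introduction

A *network* is a finite DAG with in-degrees at most $k$. Vertices without parents are *inputs* and carry given values in $\{\pm1\}$. Each edge independently flips the bit it carries with probability $\delta\in(0,\frac12)$. Every other vertex $v$ computes its value $X_v$ by applying a Boolean function, its *gate*, to the bits it receives. A network is *simple* if it has no parallel edges. Put
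$$\theta=1-2\delta,\qquad I_k=\lceil k/2\rceil\binom{k}{\lceil k/2\rceil}2^{1-k}=\sqrt{2k/\pi}\,\bigl(1+O(1/k)\bigr),$$
$$\delta_k=\tfrac12(1-1/I_k)\quad(k\ge3),\qquad \delta_2=(3-\sqrt7)/4 .$$

The *random DAG* $G$ of [11, 12] has layers $0,1,2,\dots$ of sizes $L_0=1,L_1,L_2,\dots$. Each vertex of layer $n$ chooses $k$ parents in layer $n-1$, independently and uniformly with replacement. The gates are fixed before $G$ is drawn, and we allow them to differ from vertex to vertex. Let $Q_n^\pm$ be the law of layer $n$ given $G$, when the root is $\pm1$.

### Known results

**Formulas.** For formulas, in which every out-degree is at most one, the noise threshold is exactly $\delta_k$ for odd $k$ (Hajek and Weller [3], Evans and Schulman [4]). The same is true for $k=2$ (Evans and Pippenger [5], Unger [6]). The value $\delta_3=1/6$ goes back to von Neumann [2].

**General networks.** Here the inputs of a gate can be dependent, and the arguments for formulas fail. Improving on Pippenger [7] and Feder [8], Evans and Schulman [9] showed that information decays exponentially with depth if $k\theta^2<1$; see also [10, 12]. To my knowledge this has remained the best bound for arbitrary gates. Majority gates need $k\theta^2>\pi/2+o(1)$.

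**Random DAGs.** Makur, Mossel and Polyanskiy [11, 12] proved that for $\delta<\delta_k$ the root can be reconstructed with $L_n=\Theta(\log n)$. They use majority gates for $k\ge3$ and AND/OR gates for $k=2$. They also proved that these particular gates fail above $\delta_k$, and that for odd $k$ all gates fail if the decoder sees only one vertex.

They conjectured that, for $L_n=O(\log n)$, reconstruction above $\delta_k$ is impossible for all gates (see [11] and the open problems in [12]). For a decoder that knows $G$ and sees the whole layer, the best bound was again that of [9]. It requires $\delta>0.2113\ldots$ instead of $1/6$ for $k=3$, and $\delta>0.1464\ldots$ instead of $0.0885\ldots$ for $k=2$.

### New results

**Theorem 1 (random DAGs).**

(a) Let $k=2$ or let $k\ge3$ be odd. If $\delta\ge\delta_k$ and $L_n=O(\log n)$, then for every choice of gates, $\|Q_n^+-Q_n^-\|_{TV}\to0$ almost surely.

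(b) For every even $k\ge4$ there are $\delta>\delta_k$, widths $L_n=O(\log n)$ and a single gate for which the root can be recovered from every layer with probability at least $3/4$.

Now fix two assignments to the inputs of a network, and let $X,X'$ be the resulting processes. Let $d(v)\in[0,\infty]$ be the length of a shortest directed path to $v$ from an input on which the assignments differ.

**Theorem 2 (all DAGs).** There is an absolute constant $C_0\ge1$ with the following property. Suppose that
$$\mu:=\max\bigl\{\tfrac12,\ \theta\sqrt{2k/\pi}\bigr\}+C_0k^{-1/8}<1 .$$
Then for every simple network of in-degree at most $k$ and every vertex set $U$,
$$\|\mathrm{Law}(X_U)-\mathrm{Law}(X'_U)\|_{TV}\le k^{3/4}\sum_{v\in U}\mu^{d(v)} .$$

The network need not be layered, and its out-degrees and gates are unrestricted. In this range of noise, no DAG with subexponential layer sizes permits reconstruction. Likewise, a function computed with error bounded away from $1/2$ depends on boundedly many inputs, since they all lie within bounded distance of the output.

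Say that $\theta$ is *forgetful* if $\|\mathrm{Law}(X_v)-\mathrm{Law}(X_v')\|_{TV}\to0$ as $d(v)\to\infty$, uniformly over simple networks of in-degree at most $k$. Let $\theta_c(k)$ be the infimum of the values of $\theta$ that are not forgetful.

**Corollary 3.** $\ \pi/2-O(k^{-1/8})\le k\,\theta_c(k)^2\le\pi/2+O(1/k)$.

**Scope.** Theorem 2 improves on [9] only for large $k$. It concerns independent noise on the edges of a simple graph. It does not cover the model in which all wires leaving a gate share one error. Theorem 1(b) does not identify the true threshold for even $k$.

### The bottleneck method

A Markov kernel $W$ has a *bottleneck of probability $b$* if $W(\cdot\mid z)\ge b\nu$ for all $z$, for one probability measure $\nu$. Then $W=b\nu+(1-b)W'$ for some kernel $W'$. In words, with probability $b$ the channel is in a status in which its output ignores its input. So $W$ contracts total variation by a factor $1-b$, as does any composition that contains $W$. This is Doeblin's condition.

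The idea we take from Wang, Yang, Dong and Zhang [1] is to group the links of a line network into blocks that have a bottleneck whatever the intermediate nodes do.

A single layer of width $L$ has a bottleneck of probability $e^{-\Theta(L)}$, which is too small for our purpose. For Theorem 1(a) we apply the method to a different line network, formed by two copies of the process on the same random graph. Its blocks have bottlenecks of probability at least $e^{-cL}$ with $c$ arbitrarily small.

For Theorem 2 we use a local, pairwise coupling. Each vertex has a status variable that decides whether the two processes merge there. We control the probability of not merging in a conditional $L^2$ norm, as in Marton's coupling distance [13].

## 2. Proof of Theorem 1(a)

Assume the hypotheses of (a).

### 2.1 Formulas forget

Consider a complete $k$-ary tree of height $t$, with edges directed towards the root. Let $\gamma_t$ be the largest total variation distance between the two laws of the root, over all gates and all pairs of leaf assignments. The following lemma is essentially known [3, 4, 6]. We derive the form we need.

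**Lemma 4.** $\gamma_t\to0$.

*Proof.* Give the root a noisy outgoing edge, which multiplies the distance by $\theta$. Denote the two leaf assignments by $\pm$.

*Odd $k$.* Call an edge *$R$-weak* if the laws $P_\pm$ of its received bit have ratio in $[1/R,R]$. Write $R=(1+\rho)/(1-\rho)>1$. Edges leaving the leaves are $R$-weak with $\rho=\theta$. For an $R$-weak edge,
$$P_\pm=\tfrac{1\pm\rho}{2}\nu_++\tfrac{1\mp\rho}{2}\nu_-,\qquad \nu_\pm=\frac{RP_\pm-P_\mp}{R-1}.$$
So its bit is obtained by passing a bit of mean $\pm\rho$ through a fixed channel.

Suppose the $k$ independent edges entering a gate are $R$-weak. Then the outgoing edge delivers a given value with probability $\delta+\theta\,\mathbb E_\pm\varphi(Z)$. Here $\varphi$ is some $[0,1]$-valued function, and $Z_1,\dots,Z_k$ are i.i.d. with mean $\pm\rho$. By the symmetry $Z\mapsto-Z$, the outgoing edge is $\Psi(R)$-weak, where
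$$\Psi(R)=\max_\varphi\frac{\delta+\theta\,\mathbb E_+\varphi}{\delta+\theta\,\mathbb E_-\varphi}.$$

The likelihood ratio of $Z$ is $R^{\sum Z_i}$, and $\sum Z_i$ is odd. Hence $\mathbb E_+\varphi-R\,\mathbb E_-\varphi$ is maximized by $\varphi=1\{\sum Z_i>0\}$. For this choice, $\delta+\theta\mathbb E_\pm\varphi=(1\pm\theta F(\rho))/2$, where $F(\rho)$ is the mean of majority.

We have $F(0)=0$, $F'(\rho)=I_k(1-\rho^2)^{(k-1)/2}$ and $\theta I_k\le1$, so $\theta F(\rho)<\rho$. Therefore $\Psi(R)<R$ for all $R>1$. As $\Psi$ is continuous, its iterates tend to $1$.

*$k=2$.* We use [6, Lemma 1]. There is a convex function $u:[\delta_2,1-\delta_2]\to[0.9,2.1]$, symmetric about $\frac12$, with the following property. Give an edge that delivers $+1$ with probabilities $p_\pm$ the potential $|p_+-p_-|\,u(\frac{p_++p_-}2)$. At an OR or parity gate with independent inputs, followed by noise $\delta\ge\delta_2$, the outgoing potential is at most the larger incoming one. It is smaller by a factor $c(\eta)<1$ if some incoming edge has $|p_+-p_-|\ge\eta>0$.

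Up to negations, the only other gates are constants and projections. These contract the potential by a factor $\theta$ or better. So the largest potential at height $t$ tends to $0$. ∎

### 2.2 The two-copy line network

Run two copies of the process on the same $G$, with independent edge noise. Let $Z_n\in(\{\pm1\}^2)^{L_n}$ record both copies of layer $n$. After averaging over $G$, $(Z_n)$ is a Markov chain whose kernels do not depend on the two root values.

Let $q(z)$ be the empirical distribution of $z$ on $\{\pm1\}^2$. Let $T$ be the $4\times4$ matrix of two independent uses of the edge channel. It is doubly stochastic, with entries at least $\delta^2$.

Given $Z_{n-1}=z$, the $kL_n$ pairs received by layer $n$ are i.i.d. with law $q(z)T$, and $Z_n$ is a fixed function of them. So the kernel has the form $W_n(\cdot\mid q(z))$. If $qT\ge c\,q^*T$ entrywise, then $W_n(\cdot\mid q)\ge c^{kL_n}W_n(\cdot\mid q^*)$. In particular, for $0<\alpha<1$,
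$$W_n(\cdot\mid q)\ge(4\delta^2)^{kL_n}\,W_n(\cdot\mid\text{uniform})\quad\text{for all }q,\tag{1}$$
$$W_n(\cdot\mid q)\ge(1-\alpha)^{kL_n}\,W_n(\cdot\mid q^*)\quad\text{if }\|q-q^*\|_\infty\le\alpha\delta^2.\tag{2}$$

**Lemma 5.** For every $\eta>0$ there are $t\ge1$ and $L^*$ with the following property. Whenever $L_{m+1},\dots,L_{m+t}\ge L^*$, there is a distribution $q^*$ such that
$$\mathbb P\bigl(\|q(Z_{m+t})-q^*\|_\infty\le\eta\ \big|\ Z_m=z\bigr)\ge\tfrac12\quad\text{for all }z.$$

*Proof.* Choose $t$ with $\gamma_t\le\eta/4$. Build a random formula on the complete $k$-ary tree of height $t$ as follows. Label each node at height $i$ by an independent uniform vertex of layer $m+i$. Give each internal node the gate of its label, and each leaf the pair that $z$ assigns to its label. Evaluate the formula on both coordinates, with independent noise.

Let $\nu_z$ be the law of the pair at the root. Given the labels, this pair has a product law. So $\|\nu_z-\nu_{z'}\|_{TV}\le2\gamma_t\le\eta/2$ for all $z,z'$. Put $q^*=\nu_{z_0}$ for an arbitrary fixed $z_0$.

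Now pick two independent uniform vertices of layer $m+t$, and reveal their ancestors in $G$ layer by layer. Until some vertex of layers $m+1,\dots,m+t$ is met twice, this generates two independent random formulas. These have at most $2k^t$ internal nodes in total, so a repetition has probability at most $\zeta=2k^{2t}/L^*$.

Hence, given $Z_m=z$ and for each $a\in\{\pm1\}^2$, the first two moments of $q(Z_{m+t})(a)$ are within $\zeta$ of $\nu_z(a)$ and $\nu_z(a)^2$. Thus
$$\mathbb E\bigl[(q(Z_{m+t})(a)-\nu_z(a))^2\mid Z_m=z\bigr]\le3\zeta .$$
By Chebyshev's inequality, $\|q(Z_{m+t})-\nu_z\|_\infty>\eta/2$ has probability at most $48\zeta/\eta^2$. This is at most $\frac12$ when $L^*$ is large. ∎

### 2.3 Conclusion

Fix $M$ such that $L_j\le M\ln n$ for all $n\ge2$ and $j\le n$. Define $\alpha$ by $(1-\alpha)^{kM}=e^{-1/3}$. Take $t$ and $L^*$ from Lemma 5 with $\eta=\alpha\delta^2$.

Cut the first $n$ transitions into blocks of length $t+1$. There are two kinds of block.

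- If one of the first $t$ layers produced by the block has width below $L^*$, then (1) gives the block a bottleneck of probability $(4\delta^2)^{kL^*}$.
- Otherwise, Lemma 5 followed by (2) gives it a bottleneck of probability $\frac12(1-\alpha)^{kM\ln n}=\frac12n^{-1/3}$.

So for large $n$, the laws of $Z_n$ from any two pairs of root values are within total variation distance
$$\bigl(1-\tfrac12n^{-1/3}\bigr)^{\lfloor n/(t+1)\rfloor}\le e^{-\sqrt n}.$$

Let $c_{ss'}$ be the probability that the two copies of layer $n$ coincide when the roots are $s$ and $s'$. The copies are independent given $G$, so $c_{ss'}=\mathbb E\sum_xQ_n^s(x)Q_n^{s'}(x)$. Therefore
$$\mathbb E\sum_x\bigl(Q_n^+(x)-Q_n^-(x)\bigr)^2=c_{++}-2c_{+-}+c_{--}\le2e^{-\sqrt n}.$$
By Cauchy–Schwarz, $\mathbb E\|Q_n^+-Q_n^-\|_{TV}^2\le2^{L_n}e^{-\sqrt n}$. This is summable in $n$, which proves (a). ∎

## 3. Proof of Theorem 1(b)

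Use the gate that outputs $+1$ exactly when its inputs have sum at most $0$. Let $H(y)$ be its mean on i.i.d. inputs of mean $y$. An input is pivotal exactly when the others sum to $1$, and $H(0)$ is the probability of a tie. Hence
$$H'(y)=-I_k(1+y)(1-y^2)^{k/2-1},\qquad H(0)=I_k/k .$$

The decreasing map $\Gamma(m)=H(\theta m)$ has a unique fixed point $m^*$, and $0<m^*<I_k/k$. At $\theta=1/I_k$, the number $y=\theta m^*$ lies in $(0,1/k)$, so
$$|\Gamma'(m^*)|\ge(1+y)(1-ky^2/2)>(1+y)(1-y/2)>1 .$$
By continuity, $\Gamma'(m^*)<-1$ also holds for some $\delta>\delta_k$. Fix such a $\delta$. There are then $\eta,c>0$ with $m^*\pm\eta\in[-1,1]$ and
$$\Gamma(m)\le m^*-\eta-c\ \text{ for }m\ge m^*+\eta,\qquad \Gamma(m)\ge m^*+\eta+c\ \text{ for }m\le m^*-\eta .$$

Let $m_n$ be the average of layer $n$. Given layer $n-1$, and averaging over $G$, the bits of layer $n$ are i.i.d. with mean $\Gamma(m_{n-1})$. Hoeffding's inequality gives
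$$\mathbb P(|m_n-\Gamma(m_{n-1})|>c)\le2e^{-c^2L_n/2}.$$
Take $L_n=\lceil M\ln(n+1)\rceil$ for $n\ge1$, with $M$ so large that these bounds sum to at most $\frac14$. If none of these deviations occurs, then by induction the sign of $(-1)^n(m_n-m^*)$ equals the root for all $n$. ∎

## 4. Proof of Theorem 2

Put $\lambda=\max\{\frac12,\theta\sqrt{2k/\pi}\}$ and $\varepsilon=k^{-1/8}$. The hypothesis implies $k\ge256$, $k\theta^2\le2$ and $\theta\le\frac12$. Below, $C$ denotes absolute constants that do not depend on $C_0$, and $|\cdot|$ is the Euclidean norm.

We use four standard facts.

- **(T1)** If $\xi_i$ are independent and centered with $|\xi_i|\le b$, then $\mathbb E|\sum\xi_i|\le\sqrt{2/\pi}\,(\sum\mathbb E\xi_i^2)^{1/2}+Cb$. This follows from the Berry–Esseen theorem in Wasserstein distance [14].
- **(T2)** Martingale differences $e_i$ in a Hilbert space satisfy $(\mathbb E\|\sum e_i\|^4)^{1/2}\le C\sum(\mathbb E\|e_i\|^4)^{1/2}$. In $\mathbb R^n$ they satisfy $\mathbb E\|\sum e_i\|_\infty^2\le C\ln(2n)\sum\mathbb E\|e_i\|_\infty^2$. These follow from Burkholder's inequality and the 2-smoothness of $\ell^p$; see [15].
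- **(T3)** If $\chi_i$ are independent and centered with $|\chi_i|\le2$, and $\chi_S=\prod_{i\in S}\chi_i$, then $\|\sum a_S\chi_S\|_4^2\le\sum12^{|S|}a_S^2$. To see this, use convexity to replace each $\chi_i$ by a uniform $\pm2$ variable, and apply Bonami's inequality [16].
- **(T4)** For Euclidean vectors $h_i$, the set $\mathcal E=\{(\langle h_i,\psi\rangle)_i:|\psi|\le1\}$ contains an $r$-net of size at most $\exp(C\sum|h_i|^2/r^2)$. This is Sudakov's inequality [17].

### 4.1 One gate

Let $f:\{\pm1\}^\ell\to\{\pm1\}$ with $\ell\le k$. For $x\in[-1,1]^\ell$, let $Y_i$ be independent signs with means $\theta x_i$. Put
$$g(x)=\mathbb E_xf(Y)=\sum_S\hat f(S)\theta^{|S|}x_S .$$

**Lemma 6.**

(a) There are vectors $h_i$ with $\sum|h_i|^2\le C/k$, and vectors $\psi(x)$ with $|\psi(x)|\le1$, such that $\partial_ig(x)=\langle h_i,\psi(x)\rangle$ for all $x\in[-1,1]^\ell$.

(b) There are $c_i\ge0$ with $\sum c_i\le\Lambda^2$, where $\Lambda=\lambda+C\varepsilon$, such that for all $x\in[-1,1]^\ell$ and $t\in\mathbb R^\ell$,
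$$\Bigl(\sum|\partial_ig(x)\,t_i|\Bigr)^2\le\sum c_it_i^2 .$$

(c) Fix $x\in\{\pm1\}^\ell$, and obtain $x'$ by flipping a random set $D$ of coordinates. Put $p_S=\mathbb P(S\subseteq D)$, $\Delta=(g(x)-g(x'))/2$ and $w=(1-|g(x)|)/2$. Then
$$\mathbb E|\Delta|\le Cw^{3/4}\Bigl(\frac1k\sum p_i^2\Bigr)^{1/2},\tag{3}$$
$$\mathbb E|\Delta|\le\sum|\partial_ig(x)|\,p_i+C\Bigl(\frac1{k^2}\sum_{i<j}p_{ij}^2\Bigr)^{1/2}.\tag{4}$$

Part (b) is a variant of the "$2/\pi$ theorem" of Khot, Kindler, Mossel and O'Donnell; see [16].

*Proof.* (a) Index coordinates by sets $S\subseteq[\ell]$, and put
$$h_i(S)=e^2\theta\,\frac{1\{i\notin S\}\,\hat f(S\cup\{i\})}{\sqrt{|S|+1}},\qquad \psi(x)(S)=e^{-2}\sqrt{|S|+1}\;\theta^{|S|}x_S .$$
Then $\sum|h_i|^2\le e^4\theta^2$ by Parseval, and $|\psi(x)|^2\le e^{-4}(1+2\theta^2)^k\le1$.

(b) Call $i$ *heavy* if $|h_i|>k^{-3/4}$. By (a), $\sum_{\rm heavy}|h_i|\le Ck^{-1/4}$.

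Fix $x$. Let $r$ be $\nabla g(x)$ with its heavy coordinates set to zero, so that $|r_i|\le k^{-3/4}$. We have
$$\partial_ig(x)=\theta\,\mathbb E_x[f(Y)\zeta_i],\qquad \zeta_i=\frac{Y_i-\theta x_i}{1-\theta^2x_i^2}.$$
The $\zeta_i$ are independent, centered, bounded by $2$, and have variance at most $1/(1-\theta^2)$. By (T1),
$$|r|^2\le\theta\,\mathbb E_x\Bigl|\sum r_i\zeta_i\Bigr|\le\theta\sqrt{2/\pi}\,(1-\theta^2)^{-1/2}|r|+C\theta k^{-3/4}.$$
Thus $z=\sqrt k\,|r|$ satisfies $z^2\le(\lambda+C/k)z+Ck^{-1/4}$. This gives $z\le\lambda':=\lambda+C\varepsilon$. Hence
$$\sum|\partial_ig(x)t_i|\le\lambda'\Bigl(\frac1k\sum t_i^2\Bigr)^{1/2}+\sum_{\rm heavy}|h_i||t_i| .$$
By Cauchy–Schwarz, the claim holds with $\Lambda=\lambda'+Ck^{-1/4}$ and $c_i=\Lambda(\lambda'/k+|h_i|1\{i\text{ heavy}\})$.

(c) Expand $f=\sum\phi_S\chi_S$, where $\chi_i=(\theta-x_iY_i)/\sqrt{1-\theta^2}$. The $\chi_S$ are orthonormal under $\mathbb E_x$, and $|\chi_i|\le2$.

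Flipping $x_i$ changes the mean of $\chi_i$ from $0$ to $\kappa=2\theta/\sqrt{1-\theta^2}\le C/\sqrt k$. So $g(x')-g(x)=\sum_{\emptyset\ne S\subseteq D}\phi_S\kappa^{|S|}$, and
$$2\,\mathbb E|\Delta|\le\sum_{S\ne\emptyset}|\phi_S|\kappa^{|S|}p_S .\tag{5}$$
For singletons, $|\phi_i|\kappa=2|\partial_ig(x)|$. For the other terms, use Cauchy–Schwarz with $\sum\phi_S^2=1$ and
$$\sum_{|S|\ge2}\kappa^{2|S|}p_S^2\le(1+\kappa^2)^k\kappa^4\sum_{i<j}p_{ij}^2 .$$
This proves (4).

For (3), choose $\sigma\in\{\pm1\}$ with $\sigma g(x)\ge0$, so that $\mathbb P_x(f\ne\sigma)=w$. The right side of (5) equals $\mathbb E_x[(f-\sigma)\Phi]$, where
$$\Phi=\sum_{S\neq\emptyset}\operatorname{sgn}(\phi_S)\kappa^{|S|}p_S\chi_S .$$
We have $\|f-\sigma\|_{4/3}=2w^{3/4}$. By (T3), $\|\Phi\|_4^2\le12\kappa^2(1+12\kappa^2)^k\sum p_i^2$. Hölder's inequality gives (3). ∎

### 4.2 Status variables

Order the vertices topologically. Sample the whole process $X$. Independently, sample i.i.d. status variables $V_v$, uniform on $[0,1]$. We now build $X'$ vertex by vertex.

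For a non-input $v$, let $g_v$ be the function of §4.1 for its gate. Let $m_v$ and $m_v'$ be the values of $g_v$ at the parents' bits in $X$ and in $X'$. For an input, let $m_v$ and $m_v'$ be its two assigned values. Define
$$\Delta_v=\frac{m_v-m_v'}2,\qquad w_v=\frac{1+X_vm_v}2,\qquad \pi_v=\frac{(X_v\Delta_v)_+}{w_v}\in[0,1],$$
$$D_v=1\{V_v<\pi_v\},\qquad X_v'=X_v(1-2D_v).$$

Here $w_v$ is the conditional probability, given $X_{<v}$, of the realized value $X_v$. It is positive almost surely. The variable $\Delta_v$ is a function of $(X_{<v},V_{<v})$, and $\pi_v$ is a function of $(X_{\le v},V_{<v})$. Summing over the two values of $X_v$ gives
$$\mathbb E[X_v\pi_v\mid X_{<v},V]=\Delta_v,\qquad \mathbb E[\pi_v\mid X_{<v},V]=|\Delta_v| .\tag{6}$$
Therefore $\mathbb E[X_v'\mid X_{<v},V_{<v}]=m_v'$, so $X'$ has the correct law. Also $\mathbb P(X_v\ne X_v')=\mathbb E|\Delta_v|$.

Write $\mathbb E_V$ for the average over $V$ with $X$ fixed. Define two norms,
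$$N(Z)=\bigl(\mathbb E\,(\mathbb E_V|Z|)^2\bigr)^{1/2},\qquad \|Z\|_*=N(Z^2)^{1/2}.$$
These are the norms of $L^2_X(L^1_V)$ and $L^4_X(L^2_V)$. Two applications of Cauchy–Schwarz give $N(ZZ')\le\|Z\|_*\|Z'\|_*$.

We track three quantities:
$$A_v=N(\Delta_v),\qquad B_v=N(\Delta_v^2),\qquad P_v=N(D_v)=N(\pi_v).$$
By (6) and Jensen's inequality, $A_v\le P_v$. Let $\bar A_v,\bar B_v,\bar P_v$ denote their maxima over the parents of $v$, taken to be zero for inputs. Put $a_v=\mathbb E_V|\Delta_v|$ and $p_v=\mathbb E_VD_v$.

**Lemma 7.** Let $0<\tau<1$, and let $J\in[0,1]$ be a function of $(X_{<v},V_{<v})$. Then
$$N(JD_v)\le\sqrt{2/\tau}\;N(J\Delta_v)+C\tau^{1/4}\bar P_v .\tag{7}$$
If $v$ is not an input, then, with $i,j$ ranging over its parents,
$$A_v\le\Lambda\bar A_v+C\varepsilon\bar P_v+C\max_{i<j}N(D_iD_j),\tag{8}$$
$$\sqrt{B_v}\le\Lambda\sqrt{\bar B_v}+C\sqrt{\bar P_v/k}.\tag{9}$$

*Proof of (7).* For an input, $D_v=|\Delta_v|$ and the claim is trivial. Otherwise,
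$$\mathbb E_V[JD_v]\le\frac{1\{w_v\ge\tau\}}{w_v}\,\mathbb E_V|J\Delta_v|+\frac{1\{w_v<\tau\}}{w_v}\,a_v .$$
Both $\mathbb E_V|J\Delta_v|$ and $a_v$ are functions of $X_{<v}$. Since
$$\mathbb E[1\{w_v\ge\tau\}w_v^{-2}\mid X_{<v}]\le2/\tau,$$
the first term has $L^2$ norm at most $\sqrt{2/\tau}\,N(J\Delta_v)$.

For the second term, let $w(\sigma)=(1+\sigma m_v)/2$. Apply (3) with $X$ fixed. For both signs $\sigma$ it gives $a_v^2\le Cw(\sigma)^{3/2}\frac1k\sum_ip_i^2$. So the conditional second moment of the second term, given $X_{<v}$, is
$$\sum_{\sigma:\ 0<w(\sigma)<\tau}\frac{a_v^2}{w(\sigma)}\le C\sqrt\tau\;\frac1k\sum_ip_i^2 .$$
Its expectation is at most $C\sqrt\tau\,\bar P_v^2$, which proves (7).

*Proof of (8).* Write $g=g_v$, and evaluate its derivatives at the parents' bits in $X$. Apply (4) with $X$ fixed, and put $e_i=p_i-a_i$. This gives
$$a_v\le\sum|\partial_ig|\,a_i+\sum|\partial_ig|\,e_i+C\Bigl(\frac1{k^2}\sum_{i<j}(\mathbb E_VD_iD_j)^2\Bigr)^{1/2}.$$
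By Lemma 6(b), the first term has $L^2$ norm at most $\Lambda\bar A_v$. The last term has $L^2$ norm at most $C\max_{i<j} N(D_iD_j)$.

It remains to bound the middle term. The parents are distinct vertices, so by (6) the $e_i$ are martingale differences for the filtration of $X$. Moreover $\mathbb Ee_i^2\le\bar P_v^2$. The coefficients $|\partial_ig|$ are not predictable, so we bound the sum uniformly over their possible values.

By Lemma 6(a), $\nabla g$ lies in the set $\mathcal E$ of (T4). Choose a $k^{-3/4}$-net $\mathcal N\subseteq\mathcal E$ with $\ln|\mathcal N|\le C\sqrt k$. Then
$$\Bigl|\sum|\partial_ig|\,e_i\Bigr|\le\max_{z\in\mathcal N}\Bigl|\sum|z_i|e_i\Bigr|+k^{-3/4}\Bigl(\sum e_i^2\Bigr)^{1/2}.$$
Since $|z_i|\le|h_i|$, (T2) bounds the second moment of the maximum by
$$C\sqrt k\sum|h_i|^2\,\mathbb Ee_i^2\le Ck^{-1/2}\bar P_v^2 .$$
The other term has second moment at most $k^{-1/2}\bar P_v^2$. As $k^{-1/4}\le\varepsilon$, this proves (8).

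*Proof of (9).* By the mean value theorem, $\Delta_v=\sum\partial_ig(\xi)X_iD_i$ for some $\xi\in[-1,1]^\ell$. Write
$$X_iD_i=\Delta_i+s_i+s_i',\qquad s_i=X_i\pi_i-\Delta_i,\qquad s_i'=X_i(D_i-\pi_i).$$
Parts (a) and (b) of Lemma 6 give
$$|\Delta_v|\le\Bigl(\sum c_i\Delta_i^2\Bigr)^{1/2}+\Bigl|\sum s_ih_i\Bigr|+\Bigl|\sum s_i'h_i\Bigr| .$$
We bound $\|\cdot\|_*^2$ for each of the three terms.

- For the first term it equals $N(\sum c_i\Delta_i^2)\le\Lambda^2\bar B_v$.
- For the second, view $s_ih_i$ as an element of the Hilbert space of square-integrable vector functions of $V$. By (6), these are martingale differences for the filtration of $X$. Also $\|s_i\|_*^2\le2N(\pi_i)+2N(\Delta_i)\le4P_i$. So (T2) gives the bound $C\sum|h_i|^2\|s_i\|_*^2\le C\bar P_v/k$.
- For the third, fix $X$. The $s_i'$ are martingale differences in $V$, with $\mathbb E_V(s_i')^2\le p_i$. Hence $\mathbb E_V|\sum s_i'h_i|^2\le\sum|h_i|^2p_i$, which has $L^2$ norm at most $C\bar P_v/k$.

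The triangle inequality for $\|\cdot\|_*$ gives (9). ∎

### 4.3 Closing the recursion

Choose an absolute constant $\tau_0\in(0,1)$ for which the coefficient $C\tau_0^{1/4}$ in (7) is at most $\frac14$. Put $K=2\sqrt{2/\tau_0}$. Taking $J=1$ in (7) gives
$$P_v\le\tfrac K2A_v+\tfrac14\bar P_v .\tag{10}$$

Let $b_v=\varepsilon^{-6}\mu^{d(v)}$. We prove by induction along the topological order that
$$A_v\le b_v,\qquad B_v\le\varepsilon^6b_v,\qquad P_v\le Kb_v .\tag{11}$$

At an input, the three quantities all equal $1$ if $d(v)=0$, and all equal $0$ otherwise. So (11) holds there.

Let $v$ be any other vertex, and put $b=b_v/\mu\le2b_v$. Each parent $i$ of $v$ has $b_i\le b$. Each grandparent $u$ has $b_u\le b/\mu\le2b$.

For parents $i<j$, apply (7) at $j$, with $J=D_i$ and $\tau=\varepsilon^4$. Since $N(D_i\Delta_j)\le\sqrt{P_iB_j}$, we get
$$N(D_iD_j)\le\sqrt2\,\varepsilon^{-2}\sqrt{Kb\cdot\varepsilon^6b}+C\varepsilon\cdot2Kb\le CK\varepsilon b .$$
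Substitute this bound and the induction hypothesis into (8) and (9), and recall that $k^{-1/2}=\varepsilon^4$. For an absolute constant $C_1\ge1$,
$$A_v\le(\lambda+C_1K\varepsilon)\,b,\qquad B_v\le(\lambda+C_1K\varepsilon)^2\varepsilon^6b .$$

Now set $C_0=C_1K$, so that $\lambda+C_1K\varepsilon=\mu<1$. Then $A_v\le\mu b=b_v$ and $B_v\le\mu^2\varepsilon^6b\le\varepsilon^6b_v$. By (10),
$$P_v\le\tfrac K2b_v+\tfrac K4b\le Kb_v .$$
This proves (11). Finally,
$$\mathbb P(X_U\ne X_U')\le\sum_{v\in U}\mathbb E|\Delta_v|\le\sum_{v\in U}A_v\le k^{3/4}\sum_{v\in U}\mu^{d(v)},$$
which is Theorem 2. ∎

**Proof of Corollary 3.** For large $k$, Theorem 2 shows that $\theta$ is forgetful whenever $\theta\sqrt{2k/\pi}<1-C_0k^{-1/8}$. This gives the lower bound.

The upper bound is the classical majority construction [2, 3, 4]. Since $I_k=I_{k-1}$ for even $k$, we may assume that $k$ is odd. In the majority tree with all leaves $+1$, or all leaves $-1$, the mean at height $t$ is $\pm m_t$, where $m_0=1$ and $m_{t+1}=F(\theta m_t)$.

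If $\theta I_k>1$, then $F(\theta m)>m$ for small $m>0$. Since $F$ is increasing, $m_t$ stays bounded away from $0$. Hence $\theta_c(k)\le1/I_k$. ∎

## References

1. J. Wang, S. Yang, Y. Dong, Y. Zhang, On achievable rates of line networks with generalized batched network coding, arXiv:2105.07669.
2. J. von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in *Automata Studies*, 1956.
3. B. Hajek, T. Weller, On the maximum tolerable noise for reliable computation by formulas, *IEEE Trans. Inf. Theory* 37 (1991).
4. W. Evans, L. Schulman, On the maximum tolerable noise of $k$-input gates for reliable computation by formulas, *IEEE Trans. Inf. Theory* 49 (2003).
5. W. Evans, N. Pippenger, On the maximum tolerable noise for reliable computation by formulas, *IEEE Trans. Inf. Theory* 44 (1998).
6. F. Unger, Noise threshold for universality of 2-input gates, *IEEE Trans. Inf. Theory* 54 (2008), arXiv:0711.0351.
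7. N. Pippenger, Reliable computation by formulas in the presence of noise, *IEEE Trans. Inf. Theory* 34 (1988).
8. T. Feder, Reliable computation by networks in the presence of noise, *IEEE Trans. Inf. Theory* 35 (1989).
9. W. Evans, L. Schulman, Signal propagation and noisy circuits, *IEEE Trans. Inf. Theory* 45 (1999).
10. Y. Polyanskiy, Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, in *Convexity and Concentration*, Springer, 2017.
11. A. Makur, E. Mossel, Y. Polyanskiy, Broadcasting on bounded degree DAGs, arXiv:1803.07527.
12. A. Makur, E. Mossel, Y. Polyanskiy, Broadcasting on random directed acyclic graphs, *IEEE Trans. Inf. Theory* 66 (2020), arXiv:1811.03946.
13. K. Marton, A measure concentration inequality for contracting Markov chains, *Geom. Funct. Anal.* 6 (1996).
14. L. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
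15. I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994).
16. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
17. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
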